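\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ent}{h}
\DeclareMathOperator{\Kt}{K}
\DeclareMathOperator{\KKt}{KK}
\newcommand{\ep}{\varepsilon}
\newcommand{\alg}{\otimes_{\mathrm{alg}}}
\newcommand{\Rs}{\mathcal{R}^s}
\newcommand{\Ru}{\mathcal{R}^u}
\newcommand{\As}{\mathcal{A}_s}
\newcommand{\Au}{\mathcal{A}_u}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Hs}{\mathscr{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
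\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The stable and unstable Ruelle algebras of an irreducible Smale space are $\KKt$-dual. Their fundamental class is known to have a $\theta$-summable representative, whose commutators have singular values $O((\log k)^{-1/2})$. We represent this class by an explicit spectral triple whose phase attains the rate $O((\log k)^{-1})$, and we prove that this rate is exact. For any Fredholm module representing a non-zero class, the commutators with an algebraic tensor product of dense subalgebras generate an ideal containing every operator with singular values $O((\log k)^{-1})$. In particular, a non-zero fundamental class is never finitely summable on such a subalgebra. The lower bound holds for the tensor product of any two simple, purely infinite $C^*$-algebras that have $\KKt$-duals.
\end{abstract}

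\title[Optimal summability of the fundamental class]{The optimal summability of the fundamental class in KK-duality of Smale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{sec:intro}

The fundamental class of a closed spin$^c$-manifold is represented by a Dirac operator, and the dimension of the manifold is visible in the decay of the commutators of its phase with smooth functions. In Connes' programme \cite{Connes}, a $C^*$-algebra satisfying duality in $\KKt$-theory therefore raises two questions. Is there a Dirac operator for the fundamental class, and how fast can the commutators of a representative decay? This paper answers both for Smale spaces, the second on algebraic tensor products of dense subalgebras.

Kaminker, Putnam and Whittaker \cite{KPW} proved that the Ruelle algebras $\Rs$ and $\Ru$ of an irreducible Smale space $(X,\varphi)$ are $\KKt$-dual, with a fundamental class $\Delta\in \KKt_1(\Rs\otimes\Ru,\mathbb C)$ given by an extension. Gerontogiannis \cite{Gero2} found dense Lipschitz algebras $\Lambda_s\subset\Rs$ and $\Lambda_u\subset\Ru$ such that this extension is finitely smooth on $\Lambda_s\alg\Lambda_u$. Then Gerontogiannis, Whittaker and Zacharias \cite{GWZ} constructed a Fredholm module that represents $\Delta$ and is $\theta$-summable on $\Lambda_s\alg\Lambda_u$. In terms of the ideals
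\[
\Li=\{T: s_k(T)=O((\log k)^{-1})\}\subsetneq \Li^{1/2}=\{T: s_k(T)=O((\log k)^{-1/2})\},
\]
its commutators lie in $\Li^{1/2}$. This leaves a wide gap between the extension and the Fredholm module. We show that the correct ideal for Fredholm modules is exactly $\Li$. Below, $\ent(\varphi)$ is the topological entropy.

\begin{mainthm}[cf.\ Theorems \ref{thm:triple} and \ref{thm:rigid}, and Corollary \ref{cor:all}]
Let $(X,\varphi)$ be an irreducible Smale space. There are dense $*$-subalgebras $\Lambda_s\subset\As\subset\Rs$ and $\Lambda_u\subset\Au\subset\Ru$ for which the following hold.
\begin{enumerate}[(1)]
\item The class $\Delta$ is represented by an explicit spectral triple $(\As\alg\Au,\mathcal H,D)$, where $D$ is invertible and $\Tr (e^{-t|D|})<\infty$ for $t>4\ent(\varphi)$. The phase $D|D|^{-1}$ is $\Li$-summable on $\As\alg\Au$.
\item Every even or odd $\Kt$-homology class of $\Rs\otimes\Ru$ has a representative that is $\Li$-summable on $\As\alg\Au$.
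\item Let $\mathcal A\subset\Rs$ and $\mathcal B\subset \Ru$ be any dense $*$-subalgebras and let $\J$ be any operator ideal. If a non-zero $\Kt$-homology class of $\Rs\otimes\Ru$ has a representative that is $\J$-summable on $\mathcal A\alg\mathcal B$, then $\Li\subset\J$.
\end{enumerate}
\end{mainthm}

By duality, $\Delta\neq 0$ whenever $\Kt_*(\Rs)\neq0$. In that case, $\Delta$ has a $\J$-summable representative on $\Lambda_s\alg\Lambda_u$ if and only if $\Li\subset\J$. Thus it has no finitely summable representative there, nor one with decay $o((\log k)^{-1})$. This applies even when $\Delta$ is torsion, as for the full shift on three or more symbols. The product form of the subalgebra in (3) cannot be dropped; see Remark \ref{rem:product}.

Our construction builds on \cite{GWZ}. From that paper we take the representation of $\Rs\otimes\Ru$, the isometries defined by the bracket and square roots of partitions of unity, and the idea of averaging over a slowly growing range of scales and translates. The averages in \cite{GWZ} are uniform, and at level $n$ they commute with the dynamics up to $O(n^{-1/2})$ \cite[Proposition 5.5]{GWZ}. We use weights that taper linearly to zero, a familiar device in the study of Hilbert space compression of groups (see \cite{Tessera}), and obtain $O(n^{-1})$. We also estimate the failure of the isometry to intertwine, because estimating only its compressions loses a square root. The operator $|D|$ is given by a length function on homoclinic points, related to the entry times that Whittaker \cite{Whittaker} used for spectral triples on a single Ruelle algebra. No Markov partitions, aperiodic samples or self-similar metrics enter the construction.

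For the lower bound, we average a Fredholm operator over the words of length $k$ in two isometries from one tensor factor. The average almost commutes with the other factor. If the commutators decay faster than $(\log k)^{-1}$, even along a subsequence, then the averages formed in the two factors are close to one another. The module is then asymptotically degenerate and its class vanishes.

Each Ruelle algebra on its own has finitely summable $\Kt$-homology \cite{Gero2}; see \cite{GM,EN} for analogous results on Cuntz--Krieger algebras and hyperbolic groups. So the obstruction is created by the tensor product. Goffeng and Mesland \cite{GM} proved that the Kaminker--Putnam class \cite{KP} over $O_A\otimes O_{A^T}$ is $\theta$-summable and noted that finite summability would be desirable. For simple, purely infinite $O_A$ with non-zero $\Kt$-theory, Theorem \ref{thm:rigid} excludes it on every algebraic tensor product of dense subalgebras. The closest earlier obstruction we know is due to Puschnigg \cite{Pusch}. It concerns finite summability over group rings of higher rank lattices, and also proceeds by perturbing the operator so that it commutes with the representation. Playing two commuting factors against each other is familiar from Shalom's work on products of groups \cite{Shalom}, and the link between non-amenability and logarithmic decay goes back to Connes \cite{ConnesTrace} and Voiculescu \cite{Voic}. A recent account of the finite summability problem is in \cite{DGL}.

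Section \ref{sec:prelim} collects background. Section \ref{sec:length} introduces the algebras $\As,\Au$ and the length function. In Section \ref{sec:isom} we build the isometries and prove the intertwining estimates, and in Section \ref{sec:triple} we assemble the spectral triple. Section \ref{sec:optimal} contains the proofs of parts (3) and (2).

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{GWZ,KPW}. Tensor products of $C^*$-algebras are spatial. In estimates, $C$ denotes a constant that may change from line to line.

\subsection{Smale spaces}\label{sec:Smale}
A \emph{Smale space} \cite{Putnam} is an infinite compact metric space $(X,d)$ with a homeomorphism $\varphi$, constants $\ep_X>0$ and $\lambda>1$, and a continuous bracket $[x,y]$, defined for $d(x,y)\leq\ep_X$. One requires
\[
[x,x]=x,\qquad [x,[y,z]]=[x,z]=[[x,y],z],\qquad \varphi[x,y]=[\varphi(x),\varphi(y)]
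\]
whenever the terms are defined. One also requires that $\varphi$ and $\varphi^{-1}$ contract distances by the factor $\lambda^{-1}$ on, respectively,
\[
X^s(x,\gamma)=\{y:d(x,y)<\gamma,\ [y,x]=x\},\quad X^u(x,\gamma)=\{y:d(x,y)<\gamma,\ [x,y]=x\},
\]
for $0<\gamma\leq\ep_X$. Fix $0<\ep'\leq \ep_X/2$ such that $d(x,y)\leq\ep'$ implies that $[x,y]$ is at distance less than $\ep_X/2$ from both $x$ and $y$. Throughout, $(X,\varphi)$ is irreducible.

For an interval $I\subset\mathbb R$ put
\[
d_I(x,y)=\sup_{j\in I\cap \mathbb Z}d(\varphi^j(x),\varphi^j(y)),\qquad d^+=d_{[0,\infty)},\qquad d^-=d_{(-\infty,0]}.
\]
We use hyperbolicity through three standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item Let $k\in\mathbb Z$ and $j\geq0$. If $d_{[k,\infty)}(x,y)\leq\ep'$, then $d_{[k+j,\infty)}(x,y)\leq\lambda^{-j}\ep'$. If $d_{(-\infty,k]}(x,y)\leq\ep'$, then $d_{(-\infty,k-j]}(x,y)\leq\lambda^{-j}\ep'$.
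\item If $d^+(x,y)\leq\ep'$ and $d^-(x,y)\leq\ep'$, then $x=y$.
\item For each $\gamma>0$ there is $\gamma'>0$ such that $d(x,y)\leq\gamma'$ implies $d^+([x,y],x)\leq\gamma$ and $d^-([x,y],y)\leq\gamma$.
\end{enumerate}
Indeed, if $d^+(x,y)\leq\ep'$, then $\varphi^j[y,x]\in X^u(\varphi^j(x),\ep_X)$ for all $j\geq0$. Contraction forces $[y,x]=x$, so $y\in X^s(x,\ep_X)$. This and its time reversal give (S1), and (S2) follows. Fact (S3) follows from contraction and the uniform continuity of the bracket. By (S2), the entropy $\ent(\varphi)$ is finite.

We fix $c\in\mathbb N$ with $\lambda^{-c}\leq1/8$, and $0<\ep\leq\ep'/8$ such that
\begin{equation}\label{eq:eps}
d(x,y)\leq2\ep\quad\Longrightarrow\quad d^+([x,y],x)\leq\ep'/4\ \text{ and }\ d^-([x,y],y)\leq\ep'/4.
\end{equation}

\subsection{Smale space C*-algebras}\label{sec:algebras}
Fix disjoint periodic orbits $P$ and $Q$. Let $X^s(P)$ be the set of points forward asymptotic to a point of $P$, and $X^u(Q)$ the set of points backward asymptotic to a point of $Q$. Their usual locally compact topologies are induced by the metrics $d^+$ and $d^-$, whose small balls are the local stable and unstable sets. The set $X^h=X^s(P)\cap X^u(Q)$ is countable and dense in $X$. On $\Hs=\ell^2(X^h)$ we have the unitary $u\delta_x=\delta_{\varphi(x)}$, and we write $\alpha(T)=uTu^*$.

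The \'etale groupoid $G^s(Q)$ consists of the forward asymptotic pairs in $X^u(Q)$. By a \emph{stable holonomy} we mean a homeomorphism $h:O\to O'$ between open subsets of $X^u(Q)$ whose graph $\{(h(x),x):x\in O\}$ is an open bisection of $G^s(Q)$, and for which there is $N\geq0$ with $d_{[N,\infty)}(h(x),x)\leq\ep'$ on $O$. By (S1),
\begin{equation}\label{eq:hol}
d_{[k,\infty)}(h(x),x)\leq\lambda^{N-k}\ep'\qquad(x\in O,\ k\geq N).
\end{equation}
Stable holonomies are closed under inversion, composition and conjugation by $\varphi^{\pm1}$. They include the \emph{basic} holonomies $x\mapsto\varphi^{-M}[\varphi^M(x),\varphi^M(v)]$, defined on small local unstable sets, whose graphs form a base for $G^s(Q)$. Hence $C_c(G^s(Q))$, acting on $\Hs$, is spanned by the operators
\[
a_{f,h}\delta_x=f(x)\delta_{h(x)},\qquad f\in C_c(O),
\]
where $f$ is extended by zero. The norm closure is the stable algebra $\mathcal S$, and $\Rs=\mathcal S\rtimes_\alpha\mathbb Z$. Replacing $\varphi$ by $\varphi^{-1}$ and $[x,y]$ by $[y,x]$, and exchanging $P$ with $Q$, gives $G^u(P)$, $\mathcal U$ and $\Ru=\mathcal U\rtimes_\alpha\mathbb Z$. We call this symmetry \emph{time reversal}. Both Ruelle algebras are separable, nuclear, stable, simple and purely infinite, and satisfy the UCT \cite{PS}.

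If $d$ is self-similar, which can be arranged by a change of metric, then \cite[Theorem 6.4]{Gero2} provides a compatible metric $D_{s,d}$ on $G^s(Q)$. The algebra $\Lambda_s$ is spanned by the elements $au^j$, where $a$ is compactly supported and $D_{s,d}$-Lipschitz, and $\Lambda_u$ is defined likewise. We need one property of $D_{s,d}$, and only in order to compare $\Lambda_s$ with $\As$. It follows from \cite[Proposition 6.5]{Gero2}; see also the proof of \cite[Lemma 6.5]{GWZ}. For a basic holonomy $h$ and a compact subset $S$ of its domain, there are $C>0$ and $\beta\in(0,1)$ such that, for large $k$,
\begin{equation}\label{eq:Holder}
D_{s,d}\big((h(x),x),(h(x'),x')\big)\leq C\beta^k\qquad\big(x\in S,\ x'\in X^u(x,\lambda^{-k}\ep_X)\big).
\end{equation}

\subsection{K-theoretic preliminaries}\label{sec:K}
For Fredholm modules and extensions we refer to \cite{HR}. An \emph{operator ideal} is a proper two-sided ideal of bounded operators on a separable Hilbert space, with no norm assumed. It is determined by the singular values $s_1(T)\geq s_2(T)\geq\cdots$ of its elements: if $Z\in\J$ and $s_k(T)=O(s_k(Z))$, then $T\in\J$ \cite{GK}.

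We call a Fredholm module $(H,\rho,F)$ \emph{$\J$-summable} on a $*$-subalgebra $\mathcal C$ if $[F,\rho(x)]\in\J$ for all $x\in\mathcal C$. The definition in \cite{GM,GWZ} also places conditions on $F^2-1$ and $F-F^*$. These operators vanish for the modules in parts (1) and (2) of the Main Theorem, and part (3) only uses that they are locally compact. So the Main Theorem holds under either definition.

Separable $C^*$-algebras $A$ and $A'$ are \emph{$\KKt$-dual} if there are classes in $\KKt_i(A\otimes A',\mathbb C)$ and $\KKt_i(\mathbb C,A\otimes A')$ whose Kasparov products over $A'$ and over $A$ are the identities, up to sign. The first is the \emph{fundamental class}. Products with these classes give isomorphisms
\begin{equation}\label{eq:duality}
\KKt_j(A,B)\cong\Kt_{j+i}(A'\otimes B),
\end{equation}
natural in $B$ \cite[Lemma 9]{Emerson}. Having a $\KKt$-dual is invariant under $\KKt$-equivalence. It passes to tensor products, by taking exterior products of the duality classes.

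\subsection{KK-duality for Ruelle algebras}\label{sec:KPW}
We describe $\Delta$ in the symmetric form of \cite[Subsection 3.1]{GWZ}. For $n\in\mathbb Z$ let $n_+=\lceil n/2\rceil$ and $n_-=\lfloor n/2\rfloor$. Let $i(n)$ be $1$ for even $n$ and $0$ for odd $n$. Define representations of $\Rs$ and $\Ru$ on $\Hs\otimes\ell^2(\mathbb Z)$ by
\begin{align*}
\pi_s(a)&=\bigoplus_n\alpha^{n_+}(a),&\pi_s(u)(\eta\otimes\delta_n)&=u^{i(n)}\eta\otimes\delta_{n-1},\\
\pi_u(b)&=\bigoplus_n\alpha^{-n_-}(b),&\pi_u(u)(\eta\otimes\delta_n)&=u^{i(n)}\eta\otimes\delta_{n+1},
\end{align*}
for $a\in\mathcal S$ and $b\in\mathcal U$. These are the representations of \cite[Section 6]{KPW} conjugated by $\bigoplus_nu^{-n_-}$. They commute modulo compacts, and $\pi_s(u)$ commutes exactly with $\pi_u$. By \cite[Theorem 1.1 and Definition 6.6]{KPW}, the extension with Busby invariant
\begin{equation}\label{eq:Busby}
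x\otimes y\longmapsto\pi_s(x)\pi_u(y)+\mathcal K(\Hs\otimes\ell^2(\mathbb Z))
\end{equation}
represents the fundamental class $\Delta$ of a $\KKt$-duality between $\Rs$ and $\Ru$. By \cite[Lemma 6.2]{KPW}, if $a\in C_c(G^s(Q))$ and $b\in C_c(G^u(P))$, then
\begin{equation}\label{eq:negative}
\alpha^{n_+}(a)\alpha^{-n_-}(b)=0\quad\text{for all sufficiently negative }n.
\end{equation}

On $\mathcal H=\Hs\otimes\Hs\otimes\ell^2(\mathbb Z)$ define
\begin{align*}
\rho_s(a)&=\bigoplus_n1\otimes\alpha^{n_+}(a),&\rho_s(u)(\eta\otimes\delta_n)&=(u\otimes u)^{i(n)}\eta\otimes\delta_{n-1},\\
\rho_u(b)&=\bigoplus_n\alpha^{-n_-}(b)\otimes1,&\rho_u(u)(\eta\otimes\delta_n)&=(u\otimes u)^{i(n)}\eta\otimes\delta_{n+1}.
\end{align*}
These representations commute exactly, and $\rho(x\otimes y)=\rho_s(x)\rho_u(y)$ is the symmetric representation of \cite{GWZ}.

\section{Summability of the fundamental class: regular subalgebras and the length function}\label{sec:length}

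In this section we define the algebras on which our estimates hold, and the function that will give the spectrum of $|D|$.

\subsection{Regular subalgebras}
We first record that holonomies preserve closeness along long pieces of orbit.

\begin{lemma}\label{lem:holonomy}
Let $h:O\to O'$ be a stable holonomy and let $S\subset O$ be compact. For all large $k$, if $x\in S$ and $d_{(-\infty,k]}(x,x')\leq\ep'/4$, then $x'\in O$ and $d_{(-\infty,k]}(h(x),h(x'))\leq\ep'/2$.
\end{lemma}

\begin{proof}
Let $M=N+c$, with $N$ as in \eqref{eq:hol}. By (S1), $x'\in X^u(Q)$ and $d^-(x,x')\leq\lambda^{-k}\ep'$. The set $S$ is compact and $\varphi^M\circ h$ is continuous for $d^-$. So for large $k$, independently of $x$ and $x'$, we have $x'\in O$ and $d_{(-\infty,M]}(h(x),h(x'))\leq\ep'/2$. On the remaining interval, \eqref{eq:hol} gives $d_{[M,k]}(h(x),h(x'))\leq\ep'/8+\ep'/4+\ep'/8$.
\end{proof}

\begin{definition}
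For $f\in C_c(X^u(Q))$ let
\[
\var_k(f)=\sup\{|f(x)-f(x')|: x,x'\in X^u(Q),\ d_{(-\infty,k]}(x,x')\leq\ep'\}.
\]
We call $f$ \emph{regular} if $\var_k(f)=O(1/k)$ as $k\to\infty$. Let $\As$ be the span of the elements $a_{f,h}u^j$, where $h:O\to O'$ is a stable holonomy, $f\in C_c(O)$ is regular and $j\in\mathbb Z$. Define $\Au\subset\Ru$ by time reversal.
\end{definition}

By (S1) and uniform continuity, passing to another compatible Smale metric only shifts the indices $k$ and $N$ by a bounded amount. So $\As$ and $\Au$ do not depend on the metric.

\begin{prop}\label{prop:algebras}
The spaces $\As$ and $\Au$ are dense $*$-subalgebras of $\Rs$ and $\Ru$, containing $\Lambda_s$ and $\Lambda_u$, respectively.
\end{prop}

\begin{proof}
We treat $\As$. Regular functions form a $*$-algebra that is invariant under $\varphi^{\pm1}$. If $f\in C_c(O')$, then (S1) and Lemma \ref{lem:holonomy}, with $S=h^{-1}(\supp f)$, give $\var_{k+c}(f\circ h)\leq\var_k(f)$ for large $k$. So holonomies preserve regularity. It follows that $\As$ is a $*$-algebra, since
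\[
a_{f,h}^*=a_{\bar f\circ h^{-1},h^{-1}},\qquad\alpha(a_{f,h})=a_{f\circ\varphi^{-1},\varphi h\varphi^{-1}},\qquad a_{f_1,h_1}a_{f_2,h_2}=a_{f_3,h_1h_2},
\]
where $f_3=(f_1\cdot(f_2\circ h_2^{-1}))\circ h_2$. The $d^-$-Lipschitz functions in $C_c(O)$ are regular by (S1), and they are uniformly dense in $C_c(O)$. As $\|a_{f,h}\|\leq\|f\|_\infty$, the algebra $\As$ is dense.

Finally, a Lipschitz partition of unity splits a compactly supported $D_{s,d}$-Lipschitz function into finitely many Lipschitz functions $a_{f,h}$ with $h$ basic. For these, \eqref{eq:Holder} gives $\var_k(f)=O(\beta^k)$.
\end{proof}

\subsection{The length of a homoclinic point}
For $x\in X^s(P)$, let $\ell^+(x)$ be the least integer $k\geq0$ such that $d_{[k,\infty)}(x,p)\leq\ep'/2$ for some $p\in P$. For $x\in X^u(Q)$, let $\ell^-(x)$ be the least integer $k\geq0$ such that $d_{(-\infty,-k]}(x,q)\leq\ep'/2$ for some $q\in Q$. On $X^h$ put
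\[
\ell=\max\{\ell^+,\ell^-\},\qquad\mathcal G_k=\{x\in X^h:\ell(x)\leq k\}.
\]
Since $P$ and $Q$ are invariant, applying $\varphi$ changes each of $\ell^+$, $\ell^-$ and $\ell$ by at most one.

\begin{lemma}\label{lem:length}
The following statements and their time reversals hold.
\begin{enumerate}[(i)]
\item If $y\in X^s(P)$, $k\geq0$ and $d_{[k,\infty)}(x,y)\leq\ep'/2$, then $x\in X^s(P)$ and $\ell^+(x)\leq\max\{k,\ell^+(y)\}+c$. In particular, $\ell^+$ is bounded on compact subsets of $X^s(P)$.
\item For every $\Theta>e^{2\ent(\varphi)}$ we have $\#\mathcal G_k=O(\Theta^k)$.
\item There is $m_0\in\mathbb N$ such that, for all $m\geq0$ and $y\in X$, some $g\in\mathcal G_{m+m_0}$ satisfies $d_{[-m,m]}(y,g)\leq\ep/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) With $k'=\max\{k,\ell^+(y)\}$, we have $d_{[k',\infty)}(x,p)\leq\ep'$ for some $p\in P$. Now apply (S1).

(ii) Sort the points of $\mathcal G_k$ by a pair $(p,q)$ realising $\ell^+$ and $\ell^-$. By (S2), distinct points $x,y$ with the same pair satisfy $d_{[-k,k]}(x,y)>\ep'$. So $\varphi^{-k}(\mathcal G_k)$ is a union of $\#P\cdot\#Q$ sets that are $(2k+1,\ep')$-separated. The claim follows from the definition of entropy by separated sets.

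(iii) Take $\gamma=\ep/4$ in (S3) and choose a finite $\gamma'$-dense set $Z\subset X^h$. Pick $z^+\in Z$ within $\gamma'$ of $\varphi^m(y)$, and let $y_1=\varphi^{-m}[z^+,\varphi^m(y)]$. Then
\[
d_{(-\infty,m]}(y_1,y)\leq\gamma,\qquad d_{[m,\infty)}(y_1,\varphi^{-m}(z^+))\leq\gamma.
\]
Pick $z^-\in Z$ within $\gamma'$ of $\varphi^{-m}(y_1)$, and let $g=\varphi^m[\varphi^{-m}(y_1),z^-]$. Then
\[
d_{[-m,\infty)}(g,y_1)\leq\gamma,\qquad d_{(-\infty,-m]}(g,\varphi^{m}(z^-))\leq\gamma.
\]
Hence $d_{[-m,m]}(y,g)\leq2\gamma$ and $d_{[m,\infty)}(g,\varphi^{-m}(z^+))\leq2\gamma$. By (i), $g\in X^h$ and $\ell(g)\leq m+c+\max_Z\ell$.
\end{proof}

\begin{lemma}\label{lem:displacement}
For $a\in C_c(G^s(Q))$ there is $C>0$ such that, whenever $j\in\mathbb Z$ and $\langle\alpha^j(a)\delta_x,\delta_{x'}\rangle\neq0$, we have
\[
\ell^-(x')\leq|j|+C,\qquad\ell(x')\leq\max\{|j|,\ell(x)\}+C,
\]
and the same with $x$ and $x'$ exchanged. For $b\in C_c(G^u(P))$ this holds with $\ell^+$ in place of $\ell^-$.
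\end{lemma}

\begin{proof}
We may assume $a=a_{f,h}$. The points $\varphi^{-j}(x)$ and $\varphi^{-j}(x')$ lie in the compact set $\supp f\cup h(\supp f)$, which bounds $\ell^-$. By \eqref{eq:hol}, $d_{[k,\infty)}(x,x')\leq\ep'/2$ for $k=N+c+|j|$. Lemma \ref{lem:length}(i) then bounds $\ell^+$.
\end{proof}

\section{Summability of the fundamental class: the tapered isometries}\label{sec:isom}

We now construct isometries $W_n:\Hs\to\Hs\otimes\Hs$ that intertwine the $n$-th levels of $\pi_s,\pi_u$ and $\rho_s,\rho_u$ up to $O(1/n)$. As in \cite{GWZ}, a point $y$ is split into its coordinates $[y,g]$ and $[g,y]$ relative to nearby base points $g$. The first task is to distribute the base points.

\subsection{Tapered partitions of unity}
Fix $\Theta>e^{2\ent(\varphi)}$ and $\kappa>0$ with
\begin{equation}\label{eq:kappa}
(\Theta\lambda^2)^\kappa\leq\lambda^{1/4}.
\end{equation}
In particular, $\kappa\leq1/8$. Fix also an integer $n_0\geq\max\{2/\kappa,2m_0,c\}$.

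\begin{prop}\label{prop:xi}
For $n\geq n_0$ and $y\in X$ there are non-negative unit vectors $\xi_n(y)\in\Hs$ with the following properties, where $C$ does not depend on $n$, $y$ or $y'$.
\begin{enumerate}[(i)]
\item If $\xi_n(y)(g)\neq0$, then $d_{[-1,1]}(y,g)<\ep$ and $\ell(g)\leq n$.
\item $\|\xi_{n+1}(y)-\xi_n(y)\|\leq C/n$ and $\|\xi_n(\varphi(y))-u\xi_n(y)\|\leq C/n$.
\item $\|\xi_n(y)-\xi_n(y')\|\leq C\,\Theta^{\kappa n}\,d_{[-2\kappa n,2\kappa n]}(y,y')$.
\end{enumerate}
\end{prop}

\begin{proof}
We will use twice that non-zero vectors $v,v'$ satisfy
\begin{equation}\label{eq:normalise}
\Big\|\frac{v}{\|v\|}-\frac{v'}{\|v'\|}\Big\|\leq\frac{2\|v-v'\|}{\|v\|}.
\end{equation}
For $m\geq1$, the vector
\[
\sum_{g\in\mathcal G_{m+m_0}}\max\{0,\,1-d_{[-m,m]}(y,g)/\ep\}\,\delta_g
\]
has norm at least $1/2$, by Lemma \ref{lem:length}(iii). Let $\zeta_m(y)$ be its normalisation, and for $r\in\mathbb Z$ put $\zeta_{m,r}(y)=u^r\zeta_m(\varphi^{-r}(y))$. Lemma \ref{lem:length}(ii) and \eqref{eq:normalise} give
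\begin{equation}\label{eq:zeta}
\|\zeta_{m,r}(y)-\zeta_{m,r}(y')\|\leq C\,\Theta^{m/2}\,d_{[-m-r,m-r]}(y,y').
\end{equation}

Consider on $\mathbb Z^2$ the pyramid
\[
v_n(m,r)=\max\{0,\ \kappa n-|m-\kappa n|-|r|\}.
\]
On its support,
\begin{equation}\label{eq:support}
|r|\leq m-1\quad\text{and}\quad m+|r|<2\kappa n.
\end{equation}
We have $v_n\geq\kappa n/2$ where $|m-\kappa n|,|r|\leq\kappa n/4$. As $\kappa n\geq2$, there are at least $(\kappa n/4)^2$ such lattice points, so $\|v_n\|_2\geq(\kappa n)^2/8$. The functions $v_{n+1}-v_n$ and $v_n(\cdot,\cdot+1)-v_n$ are bounded by one and supported on $O(n^2)$ points. By \eqref{eq:normalise}, the weights $\omega_n=v_n/\|v_n\|_2$ therefore satisfy
\begin{equation}\label{eq:weights}
\|\omega_{n+1}-\omega_n\|_2\leq C/n,\qquad\|\omega_n(\cdot,\cdot+1)-\omega_n\|_2\leq C/n.
\end{equation}
Define the unit vector $\xi_n(y)$ by
\[
\xi_n(y)(g)=\Big(\sum_{m,r}\omega_n(m,r)^2\,\zeta_{m,r}(y)(g)^2\Big)^{1/2}.
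\]

If $\zeta_{m,r}(y)(g)\neq0$, then $d_{[-m-r,m-r]}(y,g)<\ep$ and $\ell(g)\leq m+|r|+m_0$. With \eqref{eq:support}, this gives (i).

Suppose that $\xi$ and $\xi'$ are formed by the same rule from weights $\omega,\omega'$ and vectors $\zeta_{m,r},\zeta'_{m,r}$. The reverse triangle inequality in $\ell^2(\mathbb Z^2)$, applied for each $g$, yields
\begin{equation}\label{eq:mix}
\|\xi-\xi'\|^2\leq\sum_{m,r}\|\omega(m,r)\zeta_{m,r}-\omega'(m,r)\zeta'_{m,r}\|^2.
\end{equation}
Since $\zeta_{m,r+1}(\varphi(y))=u\zeta_{m,r}(y)$, the vector $u^*\xi_n(\varphi(y))$ is formed from the vectors $\zeta_{m,r}(y)$ and the weights $\omega_n(m,r+1)$. So (ii) follows from \eqref{eq:weights} and \eqref{eq:mix}. Part (iii) follows from \eqref{eq:zeta}, \eqref{eq:support} and \eqref{eq:mix}.
\end{proof}

\subsection{The intertwining estimates}
For $y,g\in X^h$ with $d(y,g)\leq2\ep$ put
\[
e(y,g)=\delta_{[y,g]}\otimes\delta_{[g,y]}\in\Hs\otimes\Hs.
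\]
These vectors are orthonormal. Indeed, if $e(y,g)=e(y',g')$, then \eqref{eq:eps} gives $d^\pm(y,y')\leq\ep'/2$ and $d^\pm(g,g')\leq\ep'/2$, and (S2) applies. Hence, for $n\geq n_0$, we obtain an isometry
\[
W_n:\Hs\to\Hs\otimes\Hs,\qquad W_n\delta_y=\sum_g\xi_n(y)(g)\,e(y,g).
\]
If $d_{[-1,1]}(y,g)<\ep$, then $(u\otimes u)e(y,g)=e(\varphi(y),\varphi(g))$. By orthonormality and Proposition \ref{prop:xi}(i) and (ii),
\begin{equation}\label{eq:quasi}
\|W_{n+1}-W_n\|\leq C/n,\qquad\|(u\otimes u)W_n-W_nu\|\leq C/n.
\end{equation}

The bracket identities in the next proof have counterparts in the proof of \cite[Lemma 6.5]{GWZ}.

\begin{lemma}\label{lem:key}
Let $a=a_{f,h}$ with $f$ regular, and let $b\in C_c(G^u(P))$ be of the time reversed form. There is $C>0$ such that, for $n\geq n_0$ and $j\in\{n_+,n_-\}$,
\[
\|(1\otimes\alpha^j(a))W_n-W_n\alpha^j(a)\|\leq C/n,\qquad\|(\alpha^{-j}(b)\otimes1)W_n-W_n\alpha^{-j}(b)\|\leq C/n.
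\]
\end{lemma}

\begin{proof}
We use only parts (i) and (iii) of Proposition \ref{prop:xi}. These are invariant under time reversal, which exchanges the two factors of $e(y,g)$. So it suffices to prove the first estimate, and we may take $n$ large. All thresholds on $n$ below are independent of $y$ and $g$.

Write $f_j=f\circ\varphi^{-j}$ and $h_j=\varphi^jh\varphi^{-j}$, so that $\alpha^j(a)\delta_y=f_j(y)\delta_{h_j(y)}$. Let $S$ be a compact neighbourhood of $\supp f$ in the domain of $h$. Let $y,g\in X^h$ with $d(y,g)<\ep$, and put $z=[g,y]$. By \eqref{eq:eps},
\begin{equation}\label{eq:yz}
d_{(-\infty,j]}(\varphi^{-j}(y),\varphi^{-j}(z))=d^-(y,z)\leq\ep'/4.
\end{equation}
Thus $|f_j(z)-f_j(y)|\leq\var_j(f)\leq C/n$, and $d^-(\varphi^{-j}(y),\varphi^{-j}(z))\leq\lambda^{-j}\ep'$. If $\varphi^{-j}(y)\notin S$, it follows for large $n$ that $f_j(y)=f_j(z)=0$. Both operators then vanish on $\delta_y$.

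Suppose now that $\varphi^{-j}(y)\in S$. By \eqref{eq:yz} and Lemma \ref{lem:holonomy}, the points $y'=h_j(y)$ and $z'=h_j(z)$ are defined and $d^-(y',z')\leq\ep'/2$. By \eqref{eq:hol},
\begin{equation}\label{eq:close}
d_{[-k,\infty)}(y,y'),\ d_{[-k,\infty)}(z,z')\leq\lambda^{N+k-j}\ep'\qquad(0\leq k\leq j-N).
\end{equation}
In particular, $d^+(y,y')\leq\ep$ and $d^+(z,z')\leq\ep$ for large $n$, so $d(y',g)\leq2\ep$. From \eqref{eq:eps} we get
\begin{align*}
d^+([y',g],[y,g])&\leq\ep'/2+\ep,&d^-([y',g],[y,g])&\leq\ep'/2,\\
d^+([g,y'],z')&\leq\ep'/2+\ep,&d^-([g,y'],z')&\leq3\ep'/4.
\end{align*}
Here the first line passes through $y',y$ and through $g$, and the second through $g,z$ and through $y'$. By (S2), $[y',g]=[y,g]$ and $[g,y']=z'$. In other words,
\[
(1\otimes\alpha^j(a))\,e(y,g)=f_j([g,y])\,e(y',g).
\]
The operator in question therefore maps $\delta_y$ to
\[
\sum_g\big(f_j([g,y])-f_j(y)\big)\xi_n(y)(g)\,e(y',g)+f_j(y)\sum_g\big(\xi_n(y)(g)-\xi_n(y')(g)\big)e(y',g).
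\]
The first sum has norm at most $C/n$. By Proposition \ref{prop:xi}(iii), \eqref{eq:close} with $k=\lfloor2\kappa n\rfloor$, and \eqref{eq:kappa}, the second term has norm at most
\[
C\,\Theta^{\kappa n}\lambda^{2\kappa n-n/2}\leq C\lambda^{-n/4}.
\]
Since $h_j$ is injective, the images of distinct basis vectors are orthogonal. So the operator norm is at most $C/n$.
\end{proof}

View operators between the spaces $\Hs\otimes\ell^2(\mathbb Z)$ and $\mathcal H$ as block matrices $(T_{mn})_{m,n\in\mathbb Z}$. Call a bounded operator \emph{banded} if it has finitely many non-zero block diagonals. We write $T\equiv T'$ if $T-T'$ is banded and
\[
\sup_{m,n}\,(1+|n|)\,\|T_{mn}-T'_{mn}\|<\infty.
\]
This relation is preserved by sums, adjoints and multiplication by banded operators. Put $W_n=0$ for $n<n_0$, and $W=\bigoplus_nW_n$.

\begin{prop}\label{prop:intertwine}
For $x\in\As$ and $y\in\Au$ we have $\rho_s(x)W\equiv W\pi_s(x)$ and $\rho_u(y)W\equiv W\pi_u(y)$.
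\end{prop}

\begin{proof}
For the generators $a$ and $b$ this is Lemma \ref{lem:key}. For the unitary $u$, the non-zero blocks of the differences are $(u\otimes u)^{i(n)}W_n-W_{n\mp1}u^{i(n)}$, and \eqref{eq:quasi} applies. Multiplying on both sides by inverses gives the relations for $u^{-1}$. All the operators involved are banded, so the relations pass to sums and products.
\end{proof}

\section{Summability of the fundamental class: a spectral triple representative}\label{sec:triple}

We cut each level of $W$ down to a finite dimensional space. Let $E$ be the projection of $\Hs\otimes\ell^2(\mathbb Z)$ onto $\ell^2(\Omega)$, where
\[
\Omega=\{(y,n)\in X^h\times\mathbb Z:n\geq n_0,\ \ell(y)\leq n\}.
\]
Then $V=WE$ is a partial isometry with $V^*V=E$. Put $\Pi=VV^*$, and define a positive self-adjoint operator $L$ on $\mathcal H$ by
\[
L(\delta_x\otimes\delta_z\otimes\delta_n)=\big(1+\max\{\ell(x),\ell(z),2|n|\}\big)\,\delta_x\otimes\delta_z\otimes\delta_n.
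\]

\begin{thm}\label{thm:triple}
The projection $\Pi$ commutes with $L$. With $D=(2\Pi-1)L$ and the representation $\rho$, the triple $(\As\alg\Au,\mathcal H,D)$ is an odd spectral triple representing $\Delta$. Moreover, $\Tr(e^{-t|D|})<\infty$ for $t>4\ent(\varphi)$, and the Fredholm module $(\mathcal H,\rho,2\Pi-1)$ is $\Li$-summable on $\As\alg\Au$.
\end{thm}

The proof needs two lemmas. Let $\mathsf N$ be multiplication by $1+2|n|$ on the $n$-th level of $\mathcal H$. Identities between unbounded operators are read on the finitely supported vectors. These form a core for $L$ and are preserved by $\Pi$ and by $\rho(\As\alg\Au)$.

\begin{lemma}\label{lem:L}
The operator $L$ has the following properties.
\begin{enumerate}[(i)]
\item $\Tr(e^{-tL})<\infty$ for $t>4\ent(\varphi)$, and $L^{-1}\in\Li$.
\item $L\Pi=\Pi L=\Pi\mathsf N$.
\item $[L,T]$ is bounded for every $T\in\rho(\As\alg\Au)$.
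\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:length}(ii), for every $\Theta'>e^{2\ent(\varphi)}$ the number of eigenvalues of $L$ in $[1,k]$ is $O(k(\Theta')^{2k})$. Both claims follow.

(ii) Let $(y,n)\in\Omega$ and $\xi_n(y)(g)\neq0$. Then $\ell(y),\ell(g)\leq n$. By \eqref{eq:eps} and Lemma \ref{lem:length}(i), the points $[y,g]$ and $[g,y]$ have length at most $n+c\leq2n$. So $L$ acts as the scalar $1+2n$ on the $n$-th level of the range of $\Pi$.

(iii) It suffices to consider $\rho_s(a_{f,h})$, $\rho_s(u)^{\pm1}$ and their unstable counterparts. Each is a partial permutation of the standard basis with bounded weights. Along it, the eigenvalue of $L$ changes by a bounded amount. This is clear for the unitaries. For the other generators it follows from Lemma \ref{lem:displacement}, as $|n_\pm|\leq|n|$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $R=\pi_s(x)\pi_u(y)$, where $x\in\As$ and $y\in\Au$. Then $R-ERE$ has finitely many non-zero entries in the standard basis.
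\end{lemma}

\begin{proof}
We may assume $x=au^j$ and $y=bu^{j'}$, so that $R=\pi_s(a)\pi_u(b)\pi_s(u)^j\pi_u(u)^{j'}$. Suppose that $\langle\alpha^{n_+}(a)\alpha^{-n_-}(b)\delta_z,\delta_{z''}\rangle\neq0$. Then there is $z'$ with $\langle\alpha^{-n_-}(b)\delta_z,\delta_{z'}\rangle\neq0$ and $\langle\alpha^{n_+}(a)\delta_{z'},\delta_{z''}\rangle\neq0$. By Lemma \ref{lem:displacement}, both $\ell^+(z')$ and $\ell^-(z')$ are at most $|n|/2+C$. The same lemma then gives $\ell(z),\ell(z'')\leq|n|/2+C$. In view of \eqref{eq:negative}, the non-zero rows and columns of $\pi_s(a)\pi_u(b)$ are indexed by elements of
\[
\Omega_C=\{(z,n):n\geq-C,\ \ell(z)\leq|n|/2+C\}.
\]
The unitaries permute the basis and change $n$ and $\ell$ by bounded amounts, so the same holds for $R$ with a larger $C$. Now $\Omega_C\setminus\Omega$ is finite, and every row and column of $R$ is finitely supported.
\end{proof}

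\begin{proof}[Proof of Theorem \ref{thm:triple}]
Let $x\in\As$ and $y\in\Au$. Put $T=\rho(x\otimes y)$ and $R=\pi_s(x)\pi_u(y)$. Proposition \ref{prop:intertwine} gives $TW\equiv WR$ and $T^*W=\rho_u(y^*)\rho_s(x^*)W\equiv WR^*$. Lemma \ref{lem:cut} gives $RE\equiv ER$. Hence
\begin{equation}\label{eq:TV}
TV\equiv VR,\qquad T^*V\equiv VR^*,
\end{equation}
and so $T\Pi\equiv VRV^*\equiv\Pi T$. It follows that $[\Pi,T]\mathsf N$ is bounded. Also $[\mathsf N,T]$ is bounded, since $T$ is banded. By Lemma \ref{lem:L}(ii), the operator
\[
[\Pi L,T]=[\Pi\mathsf N,T]=[\Pi,T]\mathsf N+\Pi[\mathsf N,T]
\]
is bounded. Then Lemma \ref{lem:L}(iii) shows that both
\[
[D,T]=2[\Pi L,T]-[L,T]\qquad\text{and}\qquad[\Pi,T]L=[\Pi L,T]-\Pi[L,T]
\]
are bounded.

The operator $D$ is self-adjoint on the domain of $L$, with $|D|=L$ and phase $2\Pi-1$. So the first identity and Lemma \ref{lem:L}(i) show that we have a spectral triple with the stated trace bound. The second identity shows that $[\Pi,T]$ is a bounded operator times $L^{-1}$, and hence lies in $\Li$.

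It remains to identify the class. Under the unitary $V:\ell^2(\Omega)\to\Pi\mathcal H$, the Toeplitz extension of $(\mathcal H,\rho,2\Pi-1)$ sends $x\otimes y$ to $V^*TV$ modulo compacts. By \eqref{eq:TV}, $V^*TV\equiv ERE$. Each level of $\ell^2(\Omega)$ is finite dimensional, so $V^*TV-ERE$ is compact. By Lemma \ref{lem:cut}, so is $V^*TV-R$. By density, the Busby invariant \eqref{eq:Busby} is the direct sum of this Toeplitz extension and the zero extension on $\ell^2(\Omega)^\perp$. The class is therefore $\Delta$.
\end{proof}

\section{Summability of the fundamental class: optimality}\label{sec:optimal}

Part (3) of the Main Theorem is the case $A=\Rs$, $B=\Ru$ of the following result, which involves no dynamics.

\begin{thm}\label{thm:rigid}
Let $A$ and $B$ be separable, simple, purely infinite $C^*$-algebras that have $\KKt$-duals, with dense $*$-subalgebras $\mathcal A$ and $\mathcal B$. Let $(H,\rho,F)$ be an even or odd Fredholm module over $A\otimes B$ with non-zero $\Kt$-homology class. If it is $\J$-summable on $\mathcal A\alg\mathcal B$, then $\Li\subset\J$.
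\end{thm}

We prove this through four lemmas. For a compact operator $Y$ and $k\geq0$ let
\[
\sigma_k(Y)=2^{-k}\sum_{i=1}^{2^k}s_i(Y).
\]
This is a normalised Ky Fan norm \cite{GK}. We have $\sigma_k(Y)\leq\|Y\|$ and $\sigma_k(X_1YX_2)\leq\|X_1\|\,\sigma_k(Y)\,\|X_2\|$, and $\sigma_k(Y)\to0$ as $k\to\infty$.

Call a Fredholm module $(H,\rho,F)$ with $\rho$ unital \emph{asymptotically degenerate} if there is a bounded sequence of compact perturbations $F_j$ of $F$, odd if $H$ is graded, such that $F_j^2-1$, $F_j-F_j^*$ and $[F_j,\rho(x)]$ tend to zero in norm for every $x$.

\begin{lemma}\label{lem:average}
Let $(H,\rho,F)$ be a Fredholm module over $A\otimes B$, where $A$, $B$ and $\rho$ are unital. Let $S_1,S_2\in\rho(A\otimes1)$ and $T_1,T_2\in\rho(1\otimes B)$ satisfy $S_i^*S_j=T_i^*T_j=\delta_{ij}1$. Put
\[
\mu_k=\max_{i=1,2}\max\{\sigma_k([F,S_i]),\sigma_k([F,T_i])\}.
\]
If $\liminf_kk\mu_k=0$, then $(H,\rho,F)$ is asymptotically degenerate.
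\end{lemma}

\begin{proof}
Consider the commuting unital completely positive maps
\[
\Phi(Y)=\tfrac12(S_1^*YS_1+S_2^*YS_2),\qquad\Psi(Y)=\tfrac12(T_1^*YT_1+T_2^*YT_2).
\]
Neither increases $\sigma_k$. We have $\Phi^k(Y)=2^{-k}\sum_\nu S_\nu^*YS_\nu$, where $S_\nu$ runs over the words of length $k$ in $S_1,S_2$. For unit vectors $\xi$ and $\eta$, the families $(S_\nu\xi)_\nu$ and $(S_\nu\eta)_\nu$ are orthonormal. Ky Fan's inequality gives $|\sum_\nu\langle YS_\nu\xi,S_\nu\eta\rangle|\leq\sum_{i\leq2^k}s_i(Y)$, and the same applies to $\Psi$. Thus
\begin{equation}\label{eq:KyFan}
\|\Phi^k(Y)\|\leq\sigma_k(Y),\qquad\|\Psi^k(Y)\|\leq\sigma_k(Y)\qquad(Y\text{ compact}).
\end{equation}

Put $G_k=\Psi^k(F)$ and $G_k'=\Phi^k(F)$. Since
\[
G_k-F=\sum_{j=0}^{k-1}\Psi^j\Big(\tfrac12\sum_{i=1,2}T_i^*[F,T_i]\Big),
\]
the operator $G_k-F$ is compact and $\sigma_k(G_k-F)\leq k\mu_k$. Likewise $\sigma_k(G_k'-F)\leq k\mu_k$. As $\Phi$ and $\Psi$ commute,
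\[
G_k-G_k'=\Phi^k(G_k-F)-\Psi^k(G_k'-F).
\]
By \eqref{eq:KyFan} we conclude that
\begin{equation}\label{eq:GG}
\|G_k-G_k'\|\leq2k\mu_k.
\end{equation}

For $S\in\rho(A\otimes1)$ and $T\in\rho(1\otimes B)$ we have $[G_k,S]=\Psi^k([F,S])$ and $[G_k',T]=\Phi^k([F,T])$. Therefore
\begin{equation}\label{eq:comm}
\|[G_k,S]\|\leq\sigma_k([F,S]),\qquad\|[G_k,T]\|\leq\sigma_k([F,T])+4\|T\|k\mu_k.
\end{equation}
Similarly, $\|G_k-G_k^*\|\leq\sigma_k(F-F^*)$.

It remains to estimate $G_k^2-1$. By \eqref{eq:comm}, $\|[G_k,S_\nu]\|\leq k\mu_k$ for each word of length $k$. Hence $G_k'G_k=2^{-k}\sum_\nu S_\nu^*FS_\nu G_k$ is within $\|F\|k\mu_k$ of $\Phi^k(FG_k)$. Moreover,
\[
\|\Phi^k(FG_k)-1\|\leq\sigma_k(F(G_k-F))+\sigma_k(F^2-1)\leq\|F\|k\mu_k+\sigma_k(F^2-1).
\]
With \eqref{eq:GG} and $\|G_k\|\leq\|F\|$, this gives
\[
\|G_k^2-1\|\leq4\|F\|k\mu_k+\sigma_k(F^2-1).
\]
Take $F_j=G_{k_j}$ for a sequence $k_j\to\infty$ with $k_j\mu_{k_j}\to0$. In the graded case each $G_k$ is odd, because the $T_i$ are even.
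\end{proof}

The next lemma is a form of the discreteness of the topology on $\Kt$-homology; compare \cite{Dadarlat}. Duality gives a short proof.

\begin{lemma}\label{lem:degenerate}
Let $A$ be a separable unital $C^*$-algebra with a $\KKt$-dual $A'$. Every asymptotically degenerate Fredholm module $(H,\rho,F)$ over $A$ has class zero.
\end{lemma}

\begin{proof}
The sequence $(F_j)$ acts on the Hilbert $c_0(\mathbb N)$-module $c_0(\mathbb N,H)$, whose compact operators are $c_0(\mathbb N,\mathcal K(H))$. So it defines a class $z\in\KKt_*(A,c_0(\mathbb N))$. The evaluation of $z$ at $j$ is $[H,\rho,F_j]=[H,\rho,F]$. By \eqref{eq:duality},
\[
\KKt_*(A,c_0(\mathbb N))\cong\Kt_{*+i}(A'\otimes c_0(\mathbb N))\cong\bigoplus_{j\in\mathbb N}\Kt_{*+i}(A'),
\]
compatibly with evaluations. Hence all but finitely many evaluations of $z$ vanish.
\end{proof}

To apply these lemmas we must pass to unital corners without losing control of the commutators. For an operator ideal $\J$ let
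\[
\widehat\J=\{Y\text{ compact}:\text{there is }Z\in\J\text{ with }\sigma_k(Y)\leq\sigma_k(Z)\text{ for all }k\}.
\]
This is an operator ideal containing $\J$, because $\sigma_k(Z_1)+\sigma_k(Z_2)\leq\sigma_k(2|Z_1|+2|Z_2|)$. We have $\widehat{\Li}=\Li$, since $s_{2^k}(Y)\leq\sigma_k(Y)$ and $\sigma_k(Z)=O(1/k)$ for $Z\in\Li$.

For a self-adjoint element $a$, call a function $f$ \emph{admissible} if it is holomorphic near $\operatorname{sp}(a)\cup\{0\}$, real on this set, and vanishes at $0$. Call a $*$-subalgebra \emph{local} if it contains $f(a)$ for each of its self-adjoint elements $a$ and each admissible $f$.

\begin{lemma}\label{lem:calculus}
Let $A,B$ be $C^*$-algebras, $\rho$ a representation of $A\otimes B$ on $H$, and $F$ a bounded operator on $H$. Let $a=a^*\in A$ and $y\in B$. If $[F,\rho(a\otimes y)]$ and $[F,\rho(a^2\otimes y)]$ lie in $\widehat\J$, then so does $[F,\rho(f(a)\otimes y)]$ for every admissible $f$. The same holds with the factors exchanged.
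\end{lemma}

\begin{proof}
Write $\rho$ as the product of commuting representations $\rho_A$ and $\rho_B$. The operators $T=\rho_A(a)$ and $Y=\rho(a\otimes y)$ commute, and
\[
K=[F,T]Y=[F,TY]-T[F,Y]\in\widehat\J.
\]
Write $f(z)=zf_1(z)$, so that $\rho(f(a)\otimes y)=f_1(T)Y$. Since $Y$ commutes with the resolvents of $T$,
\[
[F,f_1(T)Y]=f_1(T)[F,Y]+\frac1{2\pi i}\oint f_1(z)(z-T)^{-1}K(z-T)^{-1}\,dz.
\]
The integral is compact, and its $\sigma_k$-norm is at most $C\sigma_k(K)$ with $C$ independent of $k$. So both terms lie in $\widehat\J$.
\end{proof}

\begin{lemma}\label{lem:corner}
In the setting of Theorem \ref{thm:rigid}, there are non-zero projections $p\in A$, $q\in B$ and elements $v_1,v_2\in pAp$, $w_1,w_2\in qBq$ with $v_i^*v_j=\delta_{ij}p$ and $w_i^*w_j=\delta_{ij}q$, such that $[F,\rho(v_i\otimes q)]$ and $[F,\rho(p\otimes w_i)]$ lie in $\widehat\J$.
\end{lemma}

\begin{proof}
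We first check that every dense local $*$-subalgebra $\mathcal A'\subset A$ contains such $p,v_1,v_2$. The algebra $A$ has non-zero projections, all of them properly infinite \cite{Cuntz}. Approximating one by a self-adjoint element of $\mathcal A'$ and taking a spectral projection gives $0\neq p\in\mathcal A'$. Approximate two isometries of $pAp$ with orthogonal ranges by $x_1,x_2\in p\mathcal A'p$. With inverses taken in $pAp$, set
\[
v_1=x_1(x_1^*x_1)^{-1/2},\qquad x=(p-v_1v_1^*)x_2,\qquad v_2=x(x^*x)^{-1/2}.
\]
For good approximations, $x_1^*x_1$ and $x^*x$ are close to $p$. So the inverse square roots are given by admissible functions, and $v_1,v_2\in\mathcal A'$. The same argument applies to $B$.

Call $x\in A\otimes B$ \emph{smooth} if $[F,\rho(x)]$ and $[F,\rho(x^*)]$ lie in $\widehat\J$. The smooth elements form a $*$-algebra. Let $\mathcal B^m$ be the span of the $m$-fold products in $\mathcal B$. These form a decreasing sequence of dense $*$-subalgebras. Put
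\[
\mathcal A'=\{a\in A:\text{for some }m,\ a\otimes y\text{ is smooth for all }y\in\mathcal B^m\}.
\]
This is a $*$-algebra containing $\mathcal A$, and it is local by Lemma \ref{lem:calculus}. Choose $p,v_1,v_2\in\mathcal A'$, and an exponent $m$ that works for all three. Next put
\[
\mathcal B'=\{y\in B:p\otimes y\text{ is smooth}\}.
\]
As $p$ is a projection, this is a $*$-algebra. It contains $\mathcal B^m$ and is local by Lemma \ref{lem:calculus}. Choose $q,w_1,w_2\in\mathcal B'$. Then $p\otimes q$ and $p\otimes w_i$ are smooth.

Finally, take a self-adjoint $y\in\mathcal B^m$ with $\|y-q\|<1/2$. The inverse $y'$ of $qyq$ in $qBq$ lies in $\mathcal B'$. Hence $v_i\otimes q=(p\otimes y')(v_i\otimes y)(p\otimes q)$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Take $p,q,v_i,w_i$ from Lemma \ref{lem:corner}, and put $e=\rho(p\otimes q)$. Since $A$ and $B$ are simple, $pAp\otimes qBq$ is a full corner of $A\otimes B$, so its inclusion is a $\KKt$-equivalence. The corner therefore has a $\KKt$-dual, and the restricted Fredholm module $(eH,\rho,eFe)$ has non-zero class.

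For $x$ in the corner, $[eFe,\rho(x)]=e[F,\rho(x)]e$. Let $\mu_k$ be the numbers of Lemma \ref{lem:average} for the restricted module, with $S_i=\rho(v_i\otimes q)$ and $T_i=\rho(p\otimes w_i)$. By Lemma \ref{lem:corner}, there is $Z\in\J$ with $\mu_k\leq\sigma_k(Z)$ for all $k$. Lemmas \ref{lem:average} and \ref{lem:degenerate} give $\liminf_kk\mu_k>0$. So there is $\gamma>0$ such that, for all large $j$,
\[
\frac{\gamma}{j}\leq\sigma_{2j}(Z)\leq2^{-j}\|Z\|+s_{2^j}(Z).
\]
As singular values are decreasing, $(\log k)^{-1}=O(s_k(Z))$. Hence $\Li\subset\J$.
\end{proof}

Duality now shows that the bound of Theorem \ref{thm:rigid} is attained by every class, which completes the proof of the Main Theorem. The use of slant products for this purpose follows \cite{GM,EN,Gero2}.

\begin{cor}\label{cor:all}
Every class in $\Kt^*(\Rs\otimes\Ru)$ is represented by a Fredholm module with $F=F^*$ and $F^2=1$ that is $\Li$-summable on $\As\alg\Au$.
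\end{cor}

\begin{proof}
Write $B=\Rs\otimes\Ru$ and $\mathcal B=\As\alg\Au$. The exterior square of $\Delta$, with the two copies of $\Ru$ exchanged, is the fundamental class of an even $\KKt$-duality of $B$ with itself. So slant product with it maps $\Kt_i(B)$ onto $\Kt^i(B)$. Also, slant product with the Dirac class of the circle maps $\Kt_0(C(\mathbb T)\otimes B)$ onto $\Kt_1(B)$.

For even classes let $A=B$ and $\mathcal A=\mathcal B$. For odd classes let $A=C(\mathbb T)\otimes B$ and $\mathcal A=C^\infty(\mathbb T)\alg\mathcal B$. Form the exterior product \cite{BJ} of two copies of the triple in Theorem \ref{thm:triple} and, in the odd case, the Dirac triple of the circle. Exchanging the copies of $\Ru$, we get a spectral triple $(\mathcal A\alg\mathcal B,\widetilde{\mathcal H},\widetilde D)$, with representation $\widetilde\rho$. Every class of the given parity is the slant product of $[\widetilde D]$ with an element of $\Kt_0(A)$.

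The operator $\widetilde D^2$ is the sum of the squares of the factors. So $\widetilde D$ is invertible and its eigenvalue counting function grows at most exponentially, that is, $|\widetilde D|^{-1}\in\Li$. Let $\widetilde F$ be its phase and $T\in\widetilde\rho(\mathcal A\alg\mathcal B)$. We recall a standard estimate (see \cite{SWW}). In the weak sense,
\[
[\widetilde F,T]=-\frac1\pi\int_{\mathbb R}(\widetilde D+it)^{-1}[\widetilde D,T](\widetilde D+it)^{-1}\,dt,
\]
and the Cauchy--Schwarz inequality gives
\[
|\langle[\widetilde F,T]\xi,\eta\rangle|\leq\|[\widetilde D,T]\|\,\big\||\widetilde D|^{-1/2}\xi\big\|\,\big\||\widetilde D|^{-1/2}\eta\big\|.
\]
Thus $[\widetilde F,T]=|\widetilde D|^{-1/2}Y|\widetilde D|^{-1/2}$ with $Y$ bounded, and so $[\widetilde F,T]\in\Li$.

The algebra $A$ is stable and has a full projection, so $\Kt_0(A)$ is generated by the classes of projections $e\in A$. We may take $e=f(a)$, with $a\in\mathcal A$ self-adjoint and $f$ admissible. The slant product with $[e]$ is represented by $(\widetilde{\mathcal H},\,y\mapsto\widetilde\rho(e\otimes y),\,\widetilde F)$. By Lemma \ref{lem:calculus} and $\widehat{\Li}=\Li$, this module is $\Li$-summable on $\mathcal B$. The same is true of direct sums and opposites of such modules.
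\end{proof}

\begin{remark}\label{rem:product}
Theorem \ref{thm:rigid} fails for arbitrary dense subalgebras of $A\otimes B$. Let $M_k$ be the $k\times k$ matrix with diagonal entries $2$ and all other entries $1$. The Ruelle algebras of its edge shift are stabilised Cuntz--Krieger algebras with $\Kt_0\cong\Kt_1\cong\mathbb Z^{k-1}$. By the K\"unneth formula and the Kirchberg--Phillips theorem \cite{Phillips}, the algebra $\Rs\otimes\Ru$ for $M_2$ is isomorphic to the stable Ruelle algebra for $M_3$. By the main theorem of \cite{Gero2}, the non-zero class $\Delta$ for $M_2$ is then finitely summable on some dense $*$-subalgebra. Theorem \ref{thm:rigid} shows that this subalgebra, which comes from classification, contains no algebraic tensor product of dense $*$-subalgebras of $\Rs$ and $\Ru$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BJ}
S. Baaj, P. Julg; Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens, \textit{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{296} (1983), 875--878.

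\bibitem{ConnesTrace}
A. Connes; Compact metric spaces, Fredholm modules, and hyperfiniteness, \textit{Erg. Th. Dyn. Sys.} \textbf{9} (1989), 207--220.

\bibitem{Connes}
A. Connes; \textit{Noncommutative Geometry}, Academic Press, San Diego, 1994.

\bibitem{Cuntz}
J. Cuntz; K-theory for certain $C^*$-algebras, \textit{Ann. of Math.} \textbf{113} (1981), 181--197.

\bibitem{Dadarlat}
M. Dadarlat; On the topology of the Kasparov groups and its applications, \textit{J. Funct. Anal.} \textbf{228} (2005), 394--418.

\bibitem{DGL}
R. J. Deeley, M. Goffeng, L. Lorenzo; Finite-summability in the noncommutative geometry of crossed products, arXiv:2611.19583 (2026).

\bibitem{Emerson}
H. Emerson; Noncommutative Poincar\'e duality for boundary actions of hyperbolic groups, \textit{J. Reine Angew. Math.} \textbf{564} (2003), 1--33.

\bibitem{EN}
H. Emerson, B. Nica; K-homological finiteness and hyperbolic groups, \textit{J. Reine Angew. Math.} \textbf{745} (2018), 189--229.

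\bibitem{Gero2}
D. M. Gerontogiannis; On finitely summable Fredholm modules from Smale spaces, \textit{Trans. Amer. Math. Soc.} \textbf{375} (2022), 8885--8944.

\bibitem{GWZ}
D. M. Gerontogiannis, M. F. Whittaker, J. Zacharias; A geometric representative for the fundamental class in KK-duality of Smale spaces, arXiv:2205.13395 (2022).

\bibitem{GM}
M. Goffeng, B. Mesland; Spectral triples and finite summability on Cuntz--Krieger algebras, \textit{Doc. Math.} \textbf{20} (2015), 89--170.

\bibitem{GK}
I. C. Gohberg, M. G. Kre\u{\i}n; \textit{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., Providence, 1969.

\bibitem{HR}
N. Higson, J. Roe; \textit{Analytic K-homology}, Oxford Univ. Press, Oxford, 2000.

\bibitem{KP}
J. Kaminker, I. F. Putnam; K-theoretic duality for shifts of finite type, \textit{Comm. Math. Phys.} \textbf{187} (1997), 509--522.

\bibitem{KPW}
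J. Kaminker, I. F. Putnam, M. F. Whittaker; K-theoretic duality for hyperbolic dynamical systems, \textit{J. Reine Angew. Math.} \textbf{730} (2017), 263--299.

\bibitem{Phillips}
N. C. Phillips; A classification theorem for nuclear purely infinite simple $C^*$-algebras, \textit{Doc. Math.} \textbf{5} (2000), 49--114.

\bibitem{Pusch}
M. Puschnigg; Finitely summable Fredholm modules over higher rank groups and lattices, \textit{J. K-Theory} \textbf{8} (2011), 223--239.

\bibitem{Putnam}
I. F. Putnam; A homology theory for Smale spaces, \textit{Mem. Amer. Math. Soc.} \textbf{232} (2014).

\bibitem{PS}
I. F. Putnam, J. Spielberg; The structure of $C^*$-algebras associated with hyperbolic dynamical systems, \textit{J. Funct. Anal.} \textbf{163} (1999), 279--299.

\bibitem{SWW}
E. Schrohe, M. Walze, J.-M. Warzecha; Construction de triplets spectraux \`a partir de modules de Fredholm, \textit{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{326} (1998), 1195--1199.

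\bibitem{Shalom}
Y. Shalom; Rigidity of commensurators and irreducible lattices, \textit{Invent. Math.} \textbf{141} (2000), 1--54.

\bibitem{Tessera}
R. Tessera; Asymptotic isoperimetry on groups and uniform embeddings into Banach spaces, \textit{Comment. Math. Helv.} \textbf{86} (2011), 499--535.

\bibitem{Voic}
D. Voiculescu; On the existence of quasicentral approximate units relative to normed ideals. Part I, \textit{J. Funct. Anal.} \textbf{91} (1990), 1--36.

\bibitem{Whittaker}
M. F. Whittaker; Spectral triples for hyperbolic dynamical systems, \textit{J. Noncommut. Geom.} \textbf{7} (2013), 563--582.

\end{thebibliography}
\end{document}
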